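\documentclass[10pt,a4paper]{article}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\renewcommand{\Re}{\mathrm{Re}\,}
\renewcommand{\Im}{\mathrm{Im}\,}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{A vector equilibrium problem and the holographic formula
for the free energy of linear quivers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the matrix integral that gives the three-sphere partition function of
the linear quiver theory $T^\sigma_\rho[SU(N)]$, where the partitions $\sigma$
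and $\rho$ of $N$ have $p$ and $q$ parts. The AdS/CFT correspondence predicts
that its free energy is asymptotic to the action of an explicit solution of
type IIB supergravity. We prove that the two differ by at most $CN(p+q)$, with
an absolute constant $C$, for every good quiver, balanced or not. As a
consequence, the largest free energy in this class is
$\frac12N^2\log N+O(N^2)$, which is the leading order form of a conjecture of
Assel, Estes and Yamazaki. The main step is an exact identity: the
supergravity action is the minimum of a vector equilibrium problem on the
quiver. We solve this problem with the Green function of a slit strip.
\end{abstract}

\section{Introduction}

The subject of this paper is a chain of coupled log-gases, one for each node of
a linear quiver. By supersymmetric localization \cite{KWY}, its partition
function $Z$ is the three-sphere partition function of the theory
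$T^\sigma_\rho[SU(N)]$ of Gaiotto and Witten \cite{GW}. Assel, Bachas, Estes
and Gomis \cite{ABEG} associated a solution of type IIB supergravity with the
same pair of partitions. The AdS/CFT correspondence then predicts that the free
energy $F=-\log Z$ is asymptotic to the action $S$ of that solution. Both $Z$
and $S$ are explicit finite-dimensional integrals, so this is a precise
mathematical question.

If one of the partitions is $(1,\ldots,1)$, then $Z$ has a product formula
\cite{BP,NTY}. Assel, Estes and Yamazaki \cite{AEY} used it to confirm the
prediction at the order $N^2\log N$ for a family of such quivers. They found
$F\sim\frac12N^2\log N$ when both partitions are $(1,\ldots,1)$, and they
conjectured that no other pair has a larger free energy.

If the partitions have about $\sqrt N$ parts of size about $\sqrt N$, then $S$
is of order $N^2$. Coccia and Uhlemann \cite{CU} treated this regime by a formal
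saddle point computation in which the quiver is replaced by a continuum,
following \cite{Uhl}. They obtained agreement for balanced quivers with a
bounded number of flavored nodes, and for particular unbalanced quivers. See
\cite{ALN,HU,VRW} for related results.

To our knowledge the prediction has not been established for general pairs of
partitions, and the saddle point computation has not been justified even for
balanced quivers. Large deviation results for a fixed number of species do not
apply, since the number of species tends to infinity, the interaction matrix
degenerates, and the particles at a balanced node are only weakly confined.

We prove the prediction for all good quivers, with one error bound that covers
both regimes above. We also show that the particles concentrate around
densities that can be read off from the supergravity solution. No input from
physics is used in the proofs.

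\section{Statement of results}

\subsection{Assumptions}

Let $q\ge2$. A linear quiver has nodes $a=1,\ldots,q-1$, with integer
\emph{ranks} $N_a\ge1$ and integer \emph{flavor numbers} $k_a\ge0$. Ranks,
measures and densities with index $0$ or $q$ are understood to be zero.

\begin{assumption}\label{ass:good}
The quiver is \emph{good}, that is,
\[ e_a:=k_a+N_{a-1}+N_{a+1}-2N_a\ge0,\qquad a=1,\ldots,q-1. \]
\end{assumption}

A node with $e_a=0$ is called \emph{balanced}. We put
\[ p=\sum_b k_b,\qquad N=\sum_b b\,k_b,\qquad
   l_j=N_{j-1}-N_j+\sum_{b\ge j}k_b,\quad j=1,\ldots,q. \]
Then
\begin{equation}\label{eq:linking}
 l_a-l_{a+1}=e_a,\qquad l_q=N_{q-1},\qquad \sum_{j=1}^q l_j=N,\qquad
 N_a=\sum_b k_b\min(a,b)-\sum_{j\le a}l_j .
\end{equation}
So $\rho=(l_1,\ldots,l_q)$ is a partition of $N$ with $q$ parts. The partition
$\sigma$ of $N$ has $k_b$ parts equal to $b$, hence $p$ parts in total. This is
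the usual labeling of good quivers as $T^\sigma_\rho[SU(N)]$. Note that
\begin{equation}\label{eq:sizes}
 p\le N,\qquad q\le N,\qquad N_a\le N,\qquad N\le pq .
\end{equation}

The partition function is
\begin{equation}\label{eq:Z}
 Z=\frac1{\prod_aN_a!}\int
 \frac{\prod_a\prod_{i<j}\bigl(2\sinh\pi(x_{a,i}-x_{a,j})\bigr)^2}
 {\prod_{a=1}^{q-2}\prod_{i,j}2\cosh\pi(x_{a,i}-x_{a+1,j})\,
  \prod_{a,i}(2\cosh\pi x_{a,i})^{k_a}}\,\prod_{a,i}dx_{a,i},
\end{equation}
with real variables $x_{a,i}$, $i=1,\ldots,N_a$. We write $F=-\log Z$, and we
let $\mathbb P$ be the probability measure whose density is proportional to the
integrand. Throughout, $C$ and $c$ are positive absolute constants, which may
change from line to line.

\subsection{The supergravity action}

The solution of \cite{ABEG} depends on positive numbers $u_1,\ldots,u_q$ and
$s_b$, where $b$ runs over the nodes with $k_b>0$. They have to satisfy
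\begin{equation}\label{eq:positions}
 \frac2\pi\sum_{j=1}^q\arctan\frac{s_b}{u_j}=b,\qquad
 \frac2\pi\sum_bk_b\arctan\frac{s_b}{u_j}=l_j .
\end{equation}

\begin{proposition}\label{prop:positions}
The system \eqref{eq:positions} has a positive solution, which is unique up to
a common factor. It satisfies $u_1\le\cdots\le u_q$, and $u_a<u_{a+1}$ if and
only if $e_a>0$.
\end{proposition}

In the quadrant $\Re v>0$, $\Im v>0$ we consider the harmonic functions
\[ h_1(v)=\frac12\sum_bk_b\log\left|\frac{v+is_b}{v-is_b}\right|,\qquad
   h_2(v)=\frac12\sum_{j=1}^q\log\left|\frac{u_j+v}{u_j-v}\right| . \]
The action is the absolutely convergent area integral over this quadrant
\begin{equation}\label{eq:S}
 S=-\frac{32}{\pi^3}\iint h_1h_2\,\partial\bar\partial(h_1h_2)\,d^2v,
 \qquad \partial\bar\partial=\tfrac14\Delta .
\end{equation}
These are the formulas (12)--(14) of \cite{CU}, which go back to
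\cite{ABEG,AEY}. We have put $\alpha'=1$ and replaced the strip coordinate $z$
by $v=e^{-\bar z}$, so that $s_b=e^{-\delta_b}$ and $u_j=e^{-\hat\delta_j}$ in
the notation used there.

\subsection{The free energy}

Our main result is the following.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that every good linear quiver satisfies
\begin{equation}\label{eq:main}
 -CNq\le F-S\le CNq+Np .
\end{equation}
\end{theorem}

By \eqref{eq:sizes} we always have $F=S+O(N^2)$, so that $F$ and $S$ agree at
the order $N^2\log N$ for all partitions. The error is $o(N^2)$ as soon as the
average part of each partition tends to infinity.

\begin{corollary}\label{cor:main}
\begin{enumerate}
\item[\rm(a)] Let $\theta=\frac1{Nq}\sum_aN_a$. Then
\[ \left|\frac FS-1\right|\le\frac{C}{\theta^3}\,\frac{p+q}{N}. \]
\item[\rm(b)] We have
\begin{equation}\label{eq:max}
 F\le\frac12N^2\log\frac{pq}N+CN^2 .
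\end{equation}
Hence the maximum of $F$ over all good quivers with a given $N$ is
$\frac12N^2\log N+O(N^2)$.
\end{enumerate}
\end{corollary}

In the regime of \cite{CU}, $p$ and $q$ are of order $\sqrt N$ and $\theta$ is
of order one. Part (a) then gives $F=S\,(1+O(N^{-1/2}))$, for any number of
flavored nodes and of unbalanced nodes.

\begin{remark}
The conjecture \cite[(2.14)]{AEY} reads $F\le F_{T[SU(N)]}$, where $T[SU(N)]$
is the case $\rho=\sigma=(1,\ldots,1)$. Part (b) proves it at leading order for
all partitions. By \eqref{eq:max} and \eqref{eq:TSUN} below, it holds without
any error term if $pq\le cN^2$. We do not obtain the exact inequality in the
remaining range.
\end{remark}

\subsection{Equilibrium problem}

For $0\le\varepsilon\le1/2$ we write
\[ L_\varepsilon(x)=\log\frac1{|2\sinh\pi(x+i\varepsilon)|},\qquad
   I_\varepsilon(\mu,\mu')=\iint L_\varepsilon(x-y)\,d\mu(x)\,d\mu'(y). \]
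The kernel $L_\varepsilon$ decreases with $\varepsilon$, and
$L_{1/2}(x)=-\log(2\cosh\pi x)$.

\begin{definition}\label{def:equilibrium}
The equilibrium problem of the quiver asks for the minimum of
\begin{equation}\label{eq:E}
 E(\mu)=\sum_{a=1}^{q-1}I_0(\mu_a,\mu_a)-\sum_{a=1}^{q-2}I_{1/2}(\mu_a,\mu_{a+1})
 +\pi\sum_{a=1}^{q-1}k_a\int|x|\,d\mu_a(x)
\end{equation}
among vectors $\mu=(\mu_1,\ldots,\mu_{q-1})$ of positive measures on $\R$ with
finite first moments and masses $\mu_a(\R)=N_a$.
\end{definition}

The interaction in \eqref{eq:E} is exactly that of \eqref{eq:Z}, but we have
replaced the external field $\log(2\cosh\pi x)$ by $\pi|x|$. With this one
change the problem can be solved for every finite quiver.

To describe the solution, define on the upper half-plane $\HH$
\begin{equation}\label{eq:w}
 w(v)=\frac1{2\pi}\sum_{j=1}^q\log\frac{u_j+v}{u_j-v},
\end{equation}
with principal branches. We will see that $w$ maps $\HH$ conformally onto a
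slit strip
\begin{equation}\label{eq:D}
 D=\Pi\setminus\bigcup_{a:\,e_a>0}\{x+ia/2\mid |x|\ge\beta_a\},\qquad
 \Pi=\{x+iy\mid0<y<q/2\},
\end{equation}
for certain $\beta_a>0$. At a balanced node we put $\beta_a=\infty$. Define $G$
on $\overline\Pi$ by
\begin{equation}\label{eq:G}
 G(w(v))=\frac1\pi\sum_bk_b\log\left|\frac{v+is_b}{v-is_b}\right|,\quad v\in\HH,
 \qquad G=0\ \text{ on }\partial D,
\end{equation}
and let $\psi_a(x)=G(x+ia/2)$.

\begin{theorem}\label{thm:equilibrium}
\begin{enumerate}
\item[\rm(a)] The equilibrium problem has a unique minimizer $\mu^*$, and
$d\mu_a^*=\psi_a(x)\,dx$. The density $\psi_a$ is positive on
$(-\beta_a,\beta_a)$ and zero elsewhere.
\item[\rm(b)] The minimal energy is the supergravity action:
\[ E(\mu^*)=\pi\iint_\Pi G^2\,dx\,dy=S . \]
\end{enumerate}
\end{theorem}

The measures $\mu_a^*$ also describe the particles. We use the Fourier
transform $\hat f(\tau)=\int f(x)e^{-i\tau x}dx$.

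\begin{theorem}\label{thm:concentration}
Let $a$ be a node, and let $\chi$ be a real Schwartz function such that
$\hat\chi$ is supported in $[-a,a]$. Then for every $t>0$,
\[ \mathbb P\left(\Bigl|\sum_i\chi\Bigl(\frac{x_{a,i}}a\Bigr)
 -\int\chi\Bigl(\frac xa\Bigr)\psi_a(x)\,dx\Bigr|>tN\|\chi'\|_{L^2}\right)
 \le e^{CN(p+q)-ct^2N^2}. \]
\end{theorem}

\subsection{Special cases}

\subsubsection{Balanced quivers}

If all nodes are balanced, then there are no slits. Let
$\tilde k_n=\sum_bk_b\sin(\pi nb/q)$. Separation of variables shows that $G$ is
equal to
\begin{equation}\label{eq:G0}
 G_\Pi(x+iy)=\frac2\pi\sum_{n\ge1}\frac{\tilde k_n}n\,e^{-2\pi n|x|/q}\sin\frac{2\pi ny}q ,
\end{equation}
and so $S$ is equal to
\begin{equation}\label{eq:S0}
 \pi\iint_\Pi G_\Pi^2\,dx\,dy=\frac{q^2}{2\pi^2}\sum_{n\ge1}\frac{\tilde k_n^2}{n^3}.
\end{equation}
This is the trilogarithm formula \cite[(36)]{CU}, which
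Theorem~\ref{thm:main} thus proves.

\subsubsection{The quiver $T[SU(N)]$}

Here $p=q=k_1=N$ and $N_a=N-a$. It is known \cite{BP,NTY}, see also
\cite[(3.25)]{AEY}, that $Z^{-1}=(2\pi)^{N(N-1)/2}\prod_{j<N}j!$. Therefore
\begin{equation}\label{eq:TSUN}
 F_{T[SU(N)]}=\tfrac12N^2\left(\log N+\log2\pi-\tfrac32\right)+o(N^2).
\end{equation}
On the other hand, \eqref{eq:S0} gives
$S=\frac12N^2(\log N-\log2\pi+\frac32)+o(N^2)$. Thus
$F-S\sim(\log2\pi-\frac32)N^2$, and the order of the error in \eqref{eq:main}
is attained.

\subsubsection{Comparison with \cite{BB,HK,HU}}

In the quadrant we have $\Re w=h_2/\pi$ and $G\circ w=2h_1/\pi$. This relation
between eigenvalue densities and the functions $h_1$, $h_2$ was predicted by He
and Uhlemann \cite[(41)]{HU}, who derived it from holographic Wilson loops. The
formal Poisson equation for the densities, and the bounded supports at
unbalanced nodes, appear in \cite{CU}. What is new in
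Theorem~\ref{thm:equilibrium} is that these densities are exact global
minimizers at finite $q$, with minimum equal to $S$.

In the variables $(-1)^ae^{2\pi x}$, the integral \eqref{eq:Z} is a Cauchy
matrix chain as in \cite{BB}, and \eqref{eq:E} has an interaction of Nikishin
type. Balanced nodes correspond to weakly admissible external fields in the
sense of \cite{HK}. In those papers the number of measures is fixed.

\subsection{About the proof of Theorem \ref{thm:main}}

The Fourier symbol of the interaction in \eqref{eq:E} is, up to a factor
$\pi/(2\tau^2)$, the Dirichlet-to-Neumann matrix of the lines $y=a/2$ in the
strip $\Pi$. This is why the restrictions of a Green potential to these lines
solve the equilibrium problem.

We then compare $Z$ with $e^{-E(\mu^*)}$. The general scheme, namely a
regularized energy for one bound and cells of unit mass for the other, is
familiar from a single log-gas \cite{BAG,MMS}. Used directly it loses a factor
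$\log N$, which is too much in view of \eqref{eq:TSUN}. We avoid the loss in
three ways. The regularization scale is adapted to the node. The missing
confinement is extracted from the interaction itself. Finally, the trial
measures are given compact supports by adding a fraction $1/q$ of a flavor to
every node.

\subsection{Outline of the paper}

Section~\ref{sec:strip} contains the proof of
Proposition~\ref{prop:positions} and the properties of $w$ and $G$.
Theorem~\ref{thm:equilibrium} is proved in Section~\ref{sec:equilibrium}. The
upper and lower bounds for $Z$ are in Sections~\ref{sec:upper} and
\ref{sec:lower}, and we combine them in Section~\ref{sec:proofs}.

\section{The slit strip and its Green potential}\label{sec:strip}

In this section and the next one, the $k_a$ may be any non-negative \emph{real}
numbers that satisfy Assumption~\ref{ass:good}. We need this generality in
Section~\ref{sec:lower}.

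\subsection{Proof of Proposition \ref{prop:positions}}

The equations \eqref{eq:positions} prescribe row and column sums of a matrix.
As in other problems of this type, see e.g.\ \cite{Bar}, we solve them by convex
minimization. Let $A(t)=\frac2\pi\int_{-\infty}^t\arctan e^r\,dr$. Then $A$ is
strictly convex and $A(t)\ge\max(t,0)$. With $s_b=e^{\xi_b}$ and
$u_j=e^{\zeta_j}$, the solutions of \eqref{eq:positions} are the critical
points of
\[ \Phi(\xi,\zeta)=\sum_{b,j}k_bA(\xi_b-\zeta_j)-\sum_bb\,k_b\xi_b+\sum_jl_j\zeta_j . \]
By \eqref{eq:linking}, $\Phi$ does not change if a constant is added to all
variables. Modulo such shifts it is strictly convex, so it is enough to show
that it is coercive.

Suppose that the smallest variable is $0$ and the largest is $M$. For $0<t<M$
let $B_t=\{b\mid\xi_b>t\}$ and $J_t=\{j\mid\zeta_j\le t\}$. From
$A(t)\ge\max(t,0)$ we get
\[ \Phi\ge\int_0^M\Bigl(|J_t|\sum_{b\in B_t}k_b+\sum_{b\notin B_t}b\,k_b
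   -\sum_{j\in J_t}l_j\Bigr)dt . \]
If $|J_t|=a$ with $0<a<q$, then the integrand is at least $N_a$, by
\eqref{eq:linking} and the monotonicity of $l_j$. If $J_t$ is empty, then some
$b$ is not in $B_t$, and the integrand is $\sum_{b\notin B_t}bk_b>0$. If
$|J_t|=q$, then $B_t$ is not empty, and the integrand is
$\sum_{b\in B_t}(q-b)k_b>0$. There are finitely many possible values, so $\Phi$
is at least a positive multiple of $M$.

The ordering of the $u_j$ follows from $l_a-l_{a+1}=e_a$, since the second sum
in \eqref{eq:positions} is strictly decreasing in $u_j$. \qed

\subsection{The conformal map}

\begin{lemma}\label{lem:map}
The function \eqref{eq:w} maps $\HH$ conformally onto a domain $D$ of the form
\eqref{eq:D}, and it maps the first quadrant onto $D\cap\{x>0\}$. We have
$w(is_b)=ib/2$, and the two slits at height $a/2$ correspond to the real
intervals $u_a<|v|<u_{a+1}$.
\end{lemma}

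\begin{proof}
Clearly $w(\HH)\subset\Pi$, $w(-\bar v)=-\overline{w(v)}$, and $\Re w$ has the
sign of $\Re v$. The function $w$ extends continuously to $\R\cup\{\infty\}$,
except that $\Re w\to\pm\infty$ at $\pm u_j$. For real $v$, $2\,\Im w(v)$ is the
number of $j$ with $u_j<|v|$. On a non-empty interval $(u_a,u_{a+1})$ the
derivative $w'(v)=\frac1\pi\sum_ju_j/(u_j^2-v^2)$ increases from $-\infty$ to
$+\infty$. So $\Re w$ has a single critical point there, and we let $\beta_a>0$
be its minimum value. Then all finite boundary values of $w$ lie in
$\partial D$.

Since $D$ is connected, all its points have the same number of preimages,
counted with multiplicity. The preimages of a point on the imaginary axis lie
on that axis, where $w(it)=\frac i\pi\sum_j\arctan(t/u_j)$. Hence this number
is one. The same formula and \eqref{eq:positions} give $w(is_b)=ib/2$.

Suppose that $w(v_0)$ lies on a slit for some $v_0\in\HH$. As $w$ is open, we
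may assume that $w(v_0)$ is not a tip. Then $w(v_0)=w(v_1)$ for a real $v_1$
with $w'(v_1)\ne0$. Points of $\HH$ close to $v_1$ are mapped into $D$, and
their images have a second preimage close to $v_0$. This is a contradiction.
\end{proof}

\subsection{Properties of $G$}

By Lemma~\ref{lem:map} we have $G=\frac1\pi\sum_bk_b\,g_D(\cdot,ib/2)$, where
$g_D$ is the Green function of $D$. So $G$ is even in $x$, positive in $D$, and
continuous on $\overline\Pi$ away from its poles. We put
\[ \gamma(t)=\log(1+t^{-2}). \]

\begin{lemma}\label{lem:bounds}
We have $G\le G_\Pi$, with $G_\Pi$ as in \eqref{eq:G0}, and
\begin{equation}\label{eq:bounds}
 G(x+iy)\le\frac{Nq}{2\pi x^2},\qquad
 \psi_a(x)\le\frac{3N}a\,\gamma\Bigl(\frac xa\Bigr),\qquad
 \int|x|\psi_a(x)\,dx\le\frac{Nq}6 .
\end{equation}
\end{lemma}

\begin{proof}
By the maximum principle, Green functions increase with the domain. Comparison
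with $\Pi$ gives $G\le G_\Pi$. The last bound follows by integrating
\eqref{eq:G0} term by term and using $|\tilde k_n|\le\pi nN/q$. Comparison with
the upper half-plane gives
\begin{equation}\label{eq:halfplane}
 G(x+iy)\le\frac1{2\pi}\sum_bk_b\log\left(1+\frac{2by}{x^2+(y-b/2)^2}\right),
\end{equation}
which implies the first bound. Now let $y=a/2$. If $b\le a/2$, then the
logarithm in \eqref{eq:halfplane} is at most
\[ \frac{ab}{x^2+a^2/16}\le\frac{16b}a\,\frac{a^2}{x^2+a^2}\le\frac{16b}a\,\gamma(x/a). \]
If $b>a/2$, then it is at most $\log(1+2ab/x^2)\le\frac{2b}a\gamma(x/a)$, by
Bernoulli's inequality. Summing over $b$ we obtain the second bound, since
$8/\pi<3$.
\end{proof}

In particular $\psi_a\in L^1\cap L^2$. Let $\hat G(\tau,y)$ be the Fourier
transform of $G$ in the variable $x$.

\begin{lemma}\label{lem:fourier}
For $0\le a\le q-1$ and $0\le t\le1/2$ we have
\begin{equation}\label{eq:interpolation}
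 \hat G\bigl(\tau,\tfrac a2+t\bigr)=
 \frac{\hat\psi_a(\tau)\sinh\tau(\frac12-t)+\hat\psi_{a+1}(\tau)\sinh\tau t}{\sinh(\tau/2)} .
\end{equation}
For each node $a$ there is an even positive measure $\nu_a$ of mass $2e_a$,
supported in $\{|x|\ge\beta_a\}$, such that
\begin{equation}\label{eq:jump}
 \frac{\tau}{\sinh(\tau/2)}\Bigl(\hat\psi_{a-1}+\hat\psi_{a+1}
 -2\cosh(\tau/2)\,\hat\psi_a\Bigr)=\hat\nu_a-2k_a .
\end{equation}
Moreover $\int\psi_a\,dx=N_a$.
\end{lemma}

\begin{proof}
The function $g_D(\cdot,z)$, extended by zero, has distributional Laplacian
$2\pi(\omega_z-\delta_z)$, where $\omega_z$ is the harmonic measure of $D$ at
$z$. See \cite[Section 4.4]{Ran}, and note that a M\"obius transformation makes
$D$ bounded. So in $\Pi$ we have
\begin{equation}\label{eq:laplace}
 \Delta G=\nu-2\sum_bk_b\delta_{ib/2},\qquad \nu=2\sum_bk_b\,\omega_{ib/2}\big|_\Pi .
\end{equation}
Let $\nu_a$ be the part of $\nu$ on the line $y=a/2$. The harmonic measure of
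$\{v\in\R\mid|v|>u\}$ in $\HH$ at the point $is$ is $\frac2\pi\arctan(s/u)$. By
Lemma~\ref{lem:map} and \eqref{eq:positions}, the mass of $\nu_a$ is therefore
$2(l_a-l_{a+1})=2e_a$.

By \eqref{eq:halfplane}, $G$ is dominated by the integrable function
$\frac p{2\pi}\gamma(x/q)$. Hence $\hat G$ is continuous on $\R\times[0,q/2]$,
and for every $\tau$ we may transform \eqref{eq:laplace} into
\[ \partial_y^2\hat G-\tau^2\hat G=\sum_a\bigl(\hat\nu_a(\tau)-2k_a\bigr)\delta_{a/2}(y). \]
Solving this equation between the points $a/2$ gives \eqref{eq:interpolation}.
The jump of $\partial_y\hat G$ at $a/2$ gives \eqref{eq:jump}.

If we let $\tau\to0$ in \eqref{eq:jump}, we see that the sequence
$\hat\psi_a(0)$ has second differences $e_a-k_a$. So does the sequence $N_a$.
Both vanish at $a=0$ and $a=q$, and thus they are equal.
\end{proof}

\section{Solution of the equilibrium problem}\label{sec:equilibrium}

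\subsection{The quadratic form}

We have $L_\varepsilon(x)=g_\varepsilon(x)-\pi|x|$, where
$g_\varepsilon(x)=\sum_{n\ge1}n^{-1}e^{-2\pi n|x|}\cos2\pi n\varepsilon$ belongs
to $L^1\cap L^2$. Its Fourier transform is
\begin{equation}\label{eq:symbol}
 \hat g_\varepsilon(\tau)=\sum_{n\ge1}\frac{4\pi\cos2\pi n\varepsilon}{\tau^2+4\pi^2n^2}
 =\kappa_\varepsilon(\tau)-\frac{2\pi}{\tau^2},\qquad
 \kappa_\varepsilon(\tau)=\frac{\pi\cosh\tau(\frac12-\varepsilon)}{\tau\sinh(\tau/2)} .
\end{equation}
For a vector $\varepsilon=(\varepsilon_a)$ and a vector $\eta$ of signed
measures we put
\[ Q_\varepsilon(\eta)=\sum_aI_{\varepsilon_a}(\eta_a,\eta_a)-\sum_aI_{1/2}(\eta_a,\eta_{a+1}). \]
The nodes of the quiver are the edges of a path with $q$ vertices. As for the
graph-based interaction in \cite{DK}, positivity comes from writing the form as
a sum of squares over the vertices.

\begin{lemma}\label{lem:Q}
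Let $0<\varepsilon_a\le1/4$, and let each $\eta_a$ be a finite signed measure
with total mass zero and finite first moment. Then
\begin{equation}\label{eq:Q}
 Q_\varepsilon(\eta)\ge\int_\R\left(\sum_{a=0}^{q-1}|\hat\eta_{a+1}-\hat\eta_a|^2
 +\frac{\tau^2}{16}\sum_{a=1}^{q-1}|\hat\eta_a|^2\right)\frac{d\tau}{4\tau\sinh(\tau/2)} .
\end{equation}
\end{lemma}

\begin{proof}
The integral $-\iint|x-y|\,d\eta_a\,d\eta_b$ is twice the $L^2$ inner product of
the two distribution functions. For $0<\varepsilon\le1/2$ the function
$\hat g_\varepsilon$ is integrable. So Plancherel's theorem, Fourier inversion
and \eqref{eq:symbol} give
$I_\varepsilon(\eta_a,\eta_b)=\frac1{2\pi}\int\kappa_\varepsilon\,
\Re(\hat\eta_a\overline{\hat\eta_b})\,d\tau$. Therefore
\[ Q_\varepsilon(\eta)=\int_\R\Bigl(\sum_a2\cosh\tau(\tfrac12-\varepsilon_a)\,|\hat\eta_a|^2
 -2\sum_a\Re(\hat\eta_a\overline{\hat\eta_{a+1}})\Bigr)\frac{d\tau}{4\tau\sinh(\tau/2)} . \]
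It remains to use $2\cosh\tau(\frac12-\varepsilon_a)\ge2+\tau^2/16$.
\end{proof}

\subsection{Variational conditions}

Consider the continuous even functions
\[ U_a=2L_0*\psi_a-L_{1/2}*(\psi_{a-1}+\psi_{a+1})+\pi k_a|x| . \]

\begin{lemma}\label{lem:variational}
There are constants $c_a$ such that $U_a\ge c_a$ on $\R$, with equality on
$(-\beta_a,\beta_a)$.
\end{lemma}

\begin{proof}
By \eqref{eq:symbol}, the distribution $(L_\varepsilon*\psi_b)''$ has Fourier
transform $-\tau^2\kappa_\varepsilon\hat\psi_b$. So the Fourier transform of
$U_a''$ is $2\pi k_a$ plus $\pi$ times the left-hand side of \eqref{eq:jump}.
This means that $U_a''=\pi\nu_a$. Thus $U_a$ is convex, and it is affine on
$(-\beta_a,\beta_a)$. Since it is even, the lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:equilibrium}}

(a) By Lemmas~\ref{lem:bounds} and \ref{lem:fourier}, the vector $\mu^*$ with
densities $\psi_a$ is admissible and has finite energy. Let $\mu$ be another
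such vector, and let $\eta=\mu-\mu^*$. The mixed energies are finite, as
$g_0*\psi_a$ is bounded. By Lemma~\ref{lem:variational},
\[ E(\mu)=E(\mu^*)+\sum_a\int(U_a-c_a)\,d\mu_a+Q_0(\eta)\ge E(\mu^*)+Q_0(\eta). \]
Monotone convergence, applied to each pair of positive measures, shows that
$Q_\varepsilon(\eta)\to Q_0(\eta)$ as $\varepsilon\downarrow0$. So \eqref{eq:Q}
also holds for $Q_0(\eta)$, which is therefore positive unless $\eta=0$.

(b) Let $\mu^\lambda$ be the image of $\mu^*$ under $x\mapsto\lambda x$, with
$\lambda>0$. The external fields and the parts $-\pi|x|$ of the kernels are
homogeneous of degree one. Hence $E(\mu^\lambda)=\lambda E_1+E_2(\lambda)$,
where $E_1$ is a constant and
\[ E_2(\lambda)=\frac1{2\pi\lambda}\int_\R\Bigl(\hat g_0(\tau/\lambda)\sum_a\hat\psi_a^2
 -\hat g_{1/2}(\tau/\lambda)\sum_a\hat\psi_a\hat\psi_{a+1}\Bigr)d\tau . \]
Here $\hat\psi_a$ is real and square integrable. The functions
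$\hat g_\varepsilon$ and $\tau\hat g_\varepsilon'$ are bounded, so we may
differentiate under the integral. By (a) the derivative of $E(\mu^\lambda)$
vanishes at $\lambda=1$, and so $E(\mu^*)=E_2(1)-E_2'(1)$. Since
$2\hat g_\varepsilon+\tau\hat g'_\varepsilon=(\tau^2\kappa_\varepsilon)'/\tau$,
this reads
\begin{equation}\label{eq:virial}
 E(\mu^*)=\frac1{2\pi}\int_\R\Bigl(\frac{(\tau^2\kappa_0)'}\tau\sum_a\hat\psi_a^2
 -\frac{(\tau^2\kappa_{1/2})'}\tau\sum_a\hat\psi_a\hat\psi_{a+1}\Bigr)d\tau .
\end{equation}
A direct calculation gives
\begin{align*}
 \frac{(\tau^2\kappa_0)'}{\pi\tau}
 &=\frac{\coth(\tau/2)}\tau-\frac1{2\sinh^2(\tau/2)}
 =2\int_0^{1/2}\frac{\sinh^2\tau t}{\sinh^2(\tau/2)}\,dt,\\
 -\frac{(\tau^2\kappa_{1/2})'}{\pi\tau}
 &=\frac{\cosh(\tau/2)}{2\sinh^2(\tau/2)}-\frac1{\tau\sinh(\tau/2)}
 =2\int_0^{1/2}\frac{\sinh\tau t\,\sinh\tau(\frac12-t)}{\sinh^2(\tau/2)}\,dt .
\end{align*}
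In view of \eqref{eq:interpolation}, the integrand in \eqref{eq:virial} is
$\pi\int_0^{q/2}\hat G(\tau,y)^2dy$. By Plancherel's theorem,
$E(\mu^*)=\pi\iint_\Pi G^2$.

The integral \eqref{eq:S} is conformally invariant, so we can evaluate it in
the coordinate $w=x+iy$. There $h_1h_2=\frac{\pi^2}2xG$, and
$\Delta(xG)=2\partial_xG$ in $D\cap\{x>0\}$. Integrating by parts along the
lines with $2y\notin\mathbb Z$, we get
\[ S=-2\pi\int_0^{q/2}\!\!\int_0^\infty x\,\partial_x(G^2)\,dx\,dy
 =2\pi\int_0^{q/2}\!\!\int_0^\infty G^2\,dx\,dy=\pi\iint_\Pi G^2\,dx\,dy . \]
The boundary terms at infinity vanish by \eqref{eq:bounds}. \qed

\section{Upper bound for the partition function}\label{sec:upper}

We return to integer flavor numbers. We write the integrand of \eqref{eq:Z} as
$e^{-H}$, and we set
\[ X_a=\sum_i\delta_{x_{a,i}},\qquad \eta=X-\mu^*,\qquad
   \varepsilon_a=\frac a{24\pi N},\qquad Q=Q_\varepsilon(\eta). \]
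By \eqref{eq:sizes} we have $\varepsilon_a\le1/4$, so that Lemma~\ref{lem:Q}
applies and $Q\ge0$. Since $\hat\eta_0=0$, we also have
\begin{equation}\label{eq:poincare}
 |\hat\eta_a|^2\le a\sum_{b=0}^{q-1}|\hat\eta_{b+1}-\hat\eta_b|^2 .
\end{equation}

\subsection{Confinement by the interaction}

At a balanced node $U_a$ is constant, so it does not confine the particles. We
show that $Q$ does. Let $f_a(x)=\log(1+x^2/a^2)$. By \eqref{eq:bounds},
\begin{equation}\label{eq:fpsi}
 \int f_a\psi_a\,dx\le3N\int\log(1+t^2)\,\gamma(t)\,dt\le CN .
\end{equation}

\begin{lemma}\label{lem:confinement}
For every configuration, $\sum_a\int f_a\,dX_a\le\frac12Q+CNq$.
\end{lemma}

\begin{proof}
We have $f_a(x)=\int_\R(1-\cos\tau x)\,e^{-a|\tau|}\,d\tau/|\tau|$, and $\eta_a$
has mass zero. Thus
\[ \sum_a\int f_a\,d\eta_a=-\int_\R\sum_ae^{-a|\tau|}\,\Re\hat\eta_a(\tau)\,\frac{d\tau}{|\tau|}. \]
By \eqref{eq:poincare}, the bracket in \eqref{eq:Q} is at least
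$(q^{-2}+\tau^2/16)\sum_a|\hat\eta_a|^2$. The Cauchy--Schwarz inequality gives
\[ \Bigl(\sum_a\int f_a\,d\eta_a\Bigr)^2\le
 Q\int_\R\frac{4\sinh(\tau/2)}{\tau}\,\frac{\sum_ae^{-2a|\tau|}}{q^{-2}+\tau^2/16}\,d\tau
 \le Cq^2Q . \]
In the last step we bounded the sum by $q$ for $|\tau|\le1$ and by
$2e^{-2|\tau|}$ for $|\tau|>1$. Hence $\sum_a\int f_a\,d\eta_a\le\frac12Q+Cq^2$.
We add \eqref{eq:fpsi} and use $q\le N$.
\end{proof}

\subsection{The upper bound}

\begin{proposition}\label{prop:upper}
We have
\[ \frac1{\prod_aN_a!}\int e^{-H+Q/2}\prod_{a,i}dx_{a,i}\le e^{-S+CNq}. \]
\end{proposition}

\begin{proof}
Let $E_\varepsilon$ be the functional \eqref{eq:E} with $I_0(\mu_a,\mu_a)$
replaced by $I_{\varepsilon_a}(\mu_a,\mu_a)$. We have
$L_0\ge L_{\varepsilon_a}$, $L_{\varepsilon_a}(0)\le\log(1/\varepsilon_a)$ and
$\log(2\cosh\pi x)\ge\pi|x|$. Therefore
\[ H\ge E_\varepsilon(X)-\sum_aN_a\log(1/\varepsilon_a). \]
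Put $r_a=(L_0-L_{\varepsilon_a})*\psi_a\ge0$. By
Theorem~\ref{thm:equilibrium}(b),
$E_\varepsilon(\mu^*)=S-\sum_a\int r_a\,d\mu_a^*$. We expand $E_\varepsilon$
around $\mu^*$ and apply Lemma~\ref{lem:variational} to find
\[ E_\varepsilon(X)=E_\varepsilon(\mu^*)+\sum_a\int(U_a-2r_a)\,d\eta_a+Q
 \ge S-2\sum_a\int r_a\,dX_a+Q . \]
Together with Lemma~\ref{lem:confinement} this yields the pointwise bound
\begin{equation}\label{eq:pointwise}
 e^{-H+Q/2}\le e^{-S+CNq}\prod_{a,i}\varepsilon_a^{-1}\,e^{2r_a(x_{a,i})-f_a(x_{a,i})} .
\end{equation}

By \eqref{eq:symbol}, the non-negative function $L_0-L_{\varepsilon_a}$ has
integral $\pi\varepsilon_a(1-\varepsilon_a)$. Let $P_a$ be the probability
density proportional to it. From \eqref{eq:bounds} and the choice of
$\varepsilon_a$ we get
$2r_a(x)\le\frac14\int\gamma\bigl(\frac{x-t}a\bigr)P_a(t)\,dt$. By Jensen's
inequality,
\[ e^{2r_a(x)}\le\int\Bigl(1+\frac{a^2}{(x-t)^2}\Bigr)^{1/4}P_a(t)\,dt
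 \le1+\int\Bigl|\frac a{x-t}\Bigr|^{1/2}P_a(t)\,dt . \]
Since $\int|x-t|^{-1/2}(1+x^2)^{-1}dx$ is bounded in $t$, it follows that
$\int e^{2r_a-f_a}dx\le Ca$. So after integration and division by $N_a!$, the
factors of \eqref{eq:pointwise} that belong to node $a$ contribute at most
\[ \frac{(Ca/\varepsilon_a)^{N_a}}{N_a!}\le e^{Ca/\varepsilon_a}=e^{24\pi CN}. \]
There are $q-1$ nodes, and the proposition follows.
\end{proof}

\section{Lower bound for the partition function}\label{sec:lower}

\subsection{Trial measures with short supports}

We keep the ranks, and we replace the flavor numbers by $k_a'=k_a+1/q$. The
objects that belong to these data are marked with a prime. We have $e_a'\ge1/q$
and $N'=N+(q-1)/2\le2N$. The minimizer $\mu'$ of $E'$ has densities $\psi_a'$
with compact supports $[-\beta_a',\beta_a']$, and by Lemma~\ref{lem:bounds},
\begin{equation}\label{eq:psiprime}
 \psi_a'(x)\le\frac{6N}a\,\gamma(x/a).
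\end{equation}

\begin{lemma}\label{lem:trial}
We have $E(\mu')\le S+Nq$ and $\sum_a\beta_a'\le3Nq$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:equilibrium} and \eqref{eq:bounds},
\[ E(\mu')\le E'(\mu')\le E'(\mu^*)=S+\frac\pi q\sum_a\int|x|\psi_a\,dx\le S+Nq . \]

The function $\varphi(x+iy)=\cosh(\pi x/q)\sin(\pi y/q)$ is harmonic, and it is
positive in $\Pi$. A positive harmonic function on $\HH$ dominates the Poisson
integral of its boundary values. Transferring this to $D'$ we get
$\int\varphi\,d\omega'_z\le\varphi(z)$ for $z\in D'$. So by
\eqref{eq:laplace},
\[ \int\varphi\,d\nu'\le2\sum_bk_b'\sin\frac{\pi b}{2q}\le\frac{2\pi N}q . \]
The measure $\nu_a'$ has mass at least $2/q$, and
$\varphi\ge\frac a{2q}e^{\pi\beta_a'/q}$ on its support. Hence
$\sum_a\frac aq\,e^{\pi\beta_a'/q}\le2\pi N$. From $\log t\le t$ we then obtain
\[ \frac\pi q\sum_a\beta_a'\le\sum_a\log\frac qa+2\pi N\le q+2\pi N\le3\pi N . \qedhere \]
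\end{proof}

\subsection{The lower bound}

\begin{proposition}\label{prop:lower}
We have $Z\ge e^{-S-CNq-Np}$.
\end{proposition}

\begin{proof}
Divide $[-\beta_a',\beta_a']$ into consecutive intervals $J_{a,i}$,
$i=1,\ldots,N_a$, each of $\mu_a'$-measure one. By symmetry, $Z$ is at least
the integral of $e^{-H}$ over $\prod J_{a,i}$. We apply Jensen's inequality with
the probability density $\prod\psi_a'(x_{a,i})$ on this box. The result is
\begin{equation}\label{eq:jensen}
 F\le E(\mu')+\sum_ak_a\int\log(1+e^{-2\pi|x|})\,d\mu_a'+\sum_aR_a,
\end{equation}
where
\[ R_a=\int\psi_a'\log\psi_a'\,dx
 +\sum_i\iint_{J_{a,i}^2}\log|2\sinh\pi(x-y)|\,d\mu_a'(x)\,d\mu_a'(y). \]
The second term in \eqref{eq:jensen} is at most $\sum_ak_aN_a\le Np$.

For the first term of $R_a$ we use $\log t\le t$ and \eqref{eq:psiprime}:
\begin{equation}\label{eq:entropy}
 \int\psi_a'\log\psi_a'\,dx\le N_a\log\frac Na+\frac aN\int(\psi_a')^2dx
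 \le N_a\log\frac Na+CN .
\end{equation}
For the second term, let $m_i=\int_{J_{a,i}}e^{-f_a}dx$, so that
$\sum_im_i\le\pi a$. If $t$ lies between $x$ and $y$, then
$f_a(t)\le f_a(x)+f_a(y)$. Hence $|x-y|\le m_i\,e^{f_a(x)+f_a(y)}$ for
$x,y\in J_{a,i}$. With $\sinh t\le te^t$ and $\log t\le t$ we get, for such $x$
and $y$,
\[ \log|2\sinh\pi(x-y)|\le-\log\frac Na+\frac{2\pi N}a\,m_i+f_a(x)+f_a(y)+\pi|J_{a,i}| . \]
We integrate this and sum over $i$. The terms $\log(N/a)$ cancel against those
in \eqref{eq:entropy}, and $\int f_a\psi_a'\,dx\le CN$ as in \eqref{eq:fpsi}.
Thus $R_a\le CN+2\pi\beta_a'$. The proposition now follows from
\eqref{eq:jensen} and Lemma~\ref{lem:trial}.
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:concentration} and of
Corollary \ref{cor:main}}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $Q\ge0$, Proposition~\ref{prop:upper} shows that $Z$ is finite and that
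$F\ge S-CNq$. The other inequality is Proposition~\ref{prop:lower}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:concentration}]
Propositions~\ref{prop:upper} and \ref{prop:lower} give
$\mathbb E\,e^{Q/2}\le e^{CN(p+q)}$. Let $\phi(x)=\chi(x/a)$. Then $\hat\phi$ is
supported in $[-1,1]$. By \eqref{eq:Q}, \eqref{eq:poincare} and the
Cauchy--Schwarz inequality,
\[ \Bigl(\int\phi\,d\eta_a\Bigr)^2\le\frac{aQ}{\pi^2}\int_{-1}^1\tau\sinh(\tau/2)\,|\hat\phi|^2d\tau
 \le Ca\|\phi'\|_{L^2}^2\,Q=C\|\chi'\|_{L^2}^2\,Q . \]
So the event in the theorem implies $Q\ge ct^2N^2$, and Markov's inequality
completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
(a) Letting $\tau\to0$ in \eqref{eq:interpolation} we find
$\iint_\Pi G=\frac12\sum_aN_a=\frac12\theta Nq$. By the first bound in
\eqref{eq:bounds}, the region $|x|>q/\theta$ contributes at most
$\frac14\theta Nq$ to this integral. The rest of $\Pi$ has area $q^2/\theta$.
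So by the Cauchy--Schwarz inequality,
$S=\pi\iint_\Pi G^2\ge\frac\pi{16}\theta^3N^2$. Now divide \eqref{eq:main} by
$S$.

(b) Since $G\le G_\Pi$, the action $S$ is at most the quantity \eqref{eq:S0}.
We use $|\tilde k_n|\le\pi nN/q$ for $n\le pq/N$, and $|\tilde k_n|\le p$ for
larger $n$. As $pq/N\ge1$, this gives
\[ S\le\frac{N^2}2\sum_{n\le pq/N}\frac1n+\frac{p^2q^2}{2\pi^2}\sum_{n>pq/N}\frac1{n^3}
 \le\frac{N^2}2\log\frac{pq}N+CN^2 . \]
Then \eqref{eq:max} follows from Theorem~\ref{thm:main} and \eqref{eq:sizes}.
Finally $pq\le N^2$, so that $F\le\frac12N^2\log N+CN^2$ for every good quiver.
By \eqref{eq:TSUN}, the quiver $T[SU(N)]$ attains this bound up to $O(N^2)$.
\end{proof}

\end{document}
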